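\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\begin{center}
{\Large {\bf ON MATTER COUPLING WITHOUT CONSTRAINTS \\[3pt]
IN GL(N,R) GAUGE GRAVITY}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .2truein
\begin{center}
\begin{minipage}{4.5in}\footnotesize\baselineskip=10pt
\parindent=0pt
We construct a matter coupling for $GL(N,R)$ gravity of Yang-Mills
type, in three and four dimensions, for which every solution of
Einstein's equations is an extremal. The matter Lagrangian and the
cosmological constant are arbitrary, and no auxiliary field is used.
Among model independent couplings linear in the curvature it is unique,
apart from its normalization and a Holst term. The same holds for every
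action quadratic in the curvature. For the Yang-Mills action we also
prove a converse below an explicit curvature scale. For $N\geq5$ this
action does need auxiliary fields, and the least possible number of
components is $N(N+1)(N+2)(N-3)/12$.
\end{minipage}
\end{center}
\vskip .2truein

The most direct gauge formulation of gravity takes the linear connection
as a $GL(N,R)$ potential and gives it the Yang-Mills action$^{1}$. In
four dimensions all Einstein spaces are extremals of this action$^{2}$,
and in fact of the general quadratic one$^{3}$. The difficulty lies in
the sources. With minimal coupling, the energy-momentum tensor must be
traceless and Riemannian solutions with matter are exceptional$^{2}$.
Camenzind$^{4}$ wrote down a current which makes the connection equation
compatible with Einstein's theory, but gave no action. The action later
proposed by Cook$^{5}$ is not covariant, and the existence of a covariant
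one has been doubted$^{6}$.

The closest earlier work is that of Gaitan$^{7,8}$, who coupled the
energy-momentum tensor linearly to the curvature. His coupling satisfies
the connection equation on Einstein's solutions. From the dreibein
equation, however, he obtained a constraint on the matter fields (for a
massless scalar, $\partial_\mu\phi\,\partial^\mu\phi=$ constant). With
auxiliary fields he removed it, at the price of a restriction on the
cosmological constant. Gaitan and Vera$^{9}$ treated the Maxwell field in
$2+1$ dimensions, again with auxiliary fields. By a different route,
Obukhov and Hehl$^{10}$ recovered general relativity from one special
Poincar\'e gauge Lagrangian by coupling matter to torsion.

This letter settles Gaitan's consistency problem in every dimension
$N\geq3$. We show (I) that for $N=3,4$ there is a coupling with no
constraints and no auxiliary fields, (II) that it is unique, and (III)
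that at low curvature its Riemannian extremals are precisely Einstein's
solutions. For $N=3$ the last statement extends to connections with
torsion. We then find (IV) the exact number of auxiliary components
required for $N\geq5$. Two ideas are borrowed. One is that a term
quadratic in the field equations preserves their solutions, as used by
Modesto$^{11}$ in metric nonlocal gravity. The other is Lanczos'
observation$^{12}$ that the Euler density removes the square of the Weyl
tensor in four dimensions.

We first fix the notation. The independent fields are an orthonormal
coframe $e^a$, with $\eta_{ab}={\rm diag}(-1,1,\dots,1)$ and volume form
$dv$, an arbitrary linear connection ${A^a}_b$, and matter fields $\phi$.
Latin indices denote frame components. Variations have compact support,
and solutions may be local. The connection is metric when
$A_{ab}=-A_{ba}$. Its curvature is
\begin{equation}
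d{A^a}_b+{A^a}_c\wedge{A^c}_b=\tfrac12{F^a}_{bcd}\,e^c\wedge e^d\,.
\label{curv}
\end{equation}
The letter $X$ will stand for any tensor $X_{abcd}$ antisymmetric in
$cd$, and a dot for the full contraction of two tensors with indices in
the same order. We put
\begin{equation}
\Ric(X)_{bd}=\eta^{ac}X_{[ab]cd}\,,\qquad \cR=\tr\Ric\,,\qquad
\cG=\Ric-\tfrac12\eta\,\cR\,,
\label{ric}
\end{equation}
where an omitted argument means $F$. For any tensor $Y_{ab}$ let
\begin{equation}
(\eta\odot Y)_{abcd}=\eta_{ac}Y_{bd}-\eta_{ad}Y_{bc}
+\eta_{bd}Y_{ac}-\eta_{bc}Y_{ad}\,,
\label{kn}
\end{equation}
so that $(\eta\odot Y)\cdot X=4\,Y\cdot\Ric(X)$. A tensor $B$ with the
symmetries of the Riemann tensor and Weyl part $C$ decomposes as
\begin{equation}
B=C+\cJ(\cG(B))\,,\qquad
\cJ(Y)=\frac1{N-2}\,\eta\odot\Big(Y-\frac{\tr Y}{N-1}\,\eta\Big)\,.
\label{dec}
\end{equation}
For $N=3$ this holds, with $C=0$, for every $B$ antisymmetric in both
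pairs, since $Y\mapsto\eta\odot Y$ is then a bijection between spaces of
dimension nine.

A matter model is any local covariant Lagrangian $L_m(e,\phi)$. It may
contain the Levi-Civita connection of $e$, whose derivative we call
$\nabla$. Its symmetric energy-momentum tensor is defined by
$\delta\int L_m\,dv=\int T\cdot s\,dv$ for $\delta e^a={s^a}_be^b$ with
$s$ symmetric. Let $\kappa=8\pi G$ and let $\lambda$ be the cosmological
constant. An {\it Einstein solution} is a configuration in which $A$ is
the Levi-Civita connection, the matter equations hold, and
\begin{equation}
\cG=\tau\,,\qquad \tau\equiv\kappa T-\lambda\eta\,.
\label{ein}
\end{equation}
By eq.(\ref{dec}), its curvature is
\begin{equation}
F=C+J\,,\qquad J\equiv\cJ(\tau)\,.
\label{shell}
\end{equation}

Two standard facts will be used. The first concerns the Hilbert-Palatini
action
\begin{equation}
S_H=\int\Big(\frac{\cR-2\lambda}{2\kappa}+L_m\Big)dv\,.
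\label{SH}
\end{equation}
At a Levi-Civita connection its variation in $A$ is a boundary term, so
such a configuration is an extremal of $S_H$ exactly when it is an
Einstein solution. Moreover, an extremal with a metric connection has no
torsion$^{13}$.

The second concerns the Euler and Pontryagin densities in $N=4$,
\begin{equation}
q_E(F)=\tfrac14\delta^{cdgh}_{abef}{F^{ab}}_{cd}{F^{ef}}_{gh}\,,\qquad
q_P(F)=-\tfrac12\varepsilon^{cdef}{F^a}_{bcd}{F^b}_{aef}\,.
\label{top}
\end{equation}
Their integrals are stationary, under all variations of $e$ and $A$, at
every metric connection. For $q_P$ this is clear, because $q_P\,dv$ is a
multiple of $\tr F\wedge F$. For $q_E$, split $A=\omega+\sigma$ into its
antisymmetric and symmetric parts. The antisymmetric part of the
curvature is $d\omega+\omega\wedge\omega+\sigma\wedge\sigma$. Hence
$q_E\,dv$ is a multiple of the Euler form of $\omega$, up to terms of
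second order in $\sigma$.

Consider now the gravitational Lagrangian without matter. Our main
example is
\begin{equation}
q_{YM}(F)=-\tfrac14\tr F_{cd}F^{cd}=-\tfrac14F_{abcd}F^{bacd}\,,
\label{YM}
\end{equation}
but we allow any quadratic form $q(F)$ invariant under proper Lorentz
transformations. We write $q(X,X')$ for the associated symmetric bilinear
form. For every Weyl tensor $C$,
\begin{equation}
q(C,X)=w\,C\cdot X+w'\,C^*\cdot X\,,
\label{w}
\end{equation}
with constants $w,w'$. The second term occurs only for $N=4$, where
$C^*_{abcd}=\frac12C_{abef}{\varepsilon^{ef}}_{cd}$.

Indeed, $q(C,X)$ is a sum of complete contractions containing at most one
$\varepsilon$ tensor$^{14}$. Since $C$ is traceless, its indices are
contracted only with $X$ or with $\varepsilon$. Without $\varepsilon$,
the cyclic identity reduces each contraction to a multiple of $C\cdot X$.
If $\varepsilon$ takes $i$ indices from $C$, the cyclic identity requires
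$i\leq2$. The tensor $X$ must then supply $(N-i)+(4-i)\leq4$ indices. As
$C=0$ for $N=3$, only $N=4$, $i=2$ remains. This gives a multiple of
$C^*\cdot X$, because $C^*$ is again a Weyl tensor.

In four dimensions $q_E(C,X)=C\cdot X$ and $q_P(C,X)=C^*\cdot X$. We
therefore define
\begin{equation}
\hat q=q\quad(N=3)\,,\qquad \hat q=q-w\,q_E-w'q_P\quad(N=4)\,,
\label{qhat}
\end{equation}
and in both cases obtain
\begin{equation}
\hat q(C,X)=0\qquad\hbox{for all $X$ and all Weyl tensors $C$}\,.
\label{ker}
\end{equation}

For the Yang-Mills form, $q_{YM}(B,X)=\frac14B\cdot X$ with $B$ as in
eq.(\ref{dec}). Thus $w=\frac14$ and $w'=0$. Let $\Pi$ be the identity
for $N=3$ and the projection on the traceless part for $N=4$. Then
\begin{equation}
\hat q_{YM}(B,X)=\Pi\cG(B)\cdot\cG(X)\,.
\label{qYM}
\end{equation}
For $N=3$ this follows from eqs.(\ref{kn}) and (\ref{dec}). For $N=4$ it
follows from the expansion
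$q_E(B,X)=B\cdot X-4\Ric(B)\cdot\Ric(X)+\cR(B)\cR(X)$.

We turn to the coupling with matter. Following Gaitan, we take it linear
in the curvature,
\begin{equation}
S=\int\big(q(F)+M(T)\cdot F+\ell(T)+c\,L_m\big)\,dv\,.
\label{ansatz}
\end{equation}
Here $c$ is a constant, equal to $1$ in ref.~7. The tensor $M_{abcd}$,
antisymmetric in $cd$, and the scalar $\ell$ are arbitrary smooth Lorentz
covariant functions of $T$, the same for all matter models. We call the
coupling {\it consistent} if every Einstein solution of every matter
model is an extremal of $S$ under independent variations of $e$, $A$ and
$\phi$.

\medskip
\noindent(I) {\it Let $N=3$ or $4$. For every $q$, $c$ and $\lambda$, the
action
\begin{equation}
S=\int\big(q(F)-2\hat q(J,F)+\hat q(J,J)\big)\,dv+c\,S_H
\label{main}
\end{equation}
has the form (\ref{ansatz}) and is consistent.}
\medskip

The first assertion holds because $J$ depends only on $T$. For the
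second, rewrite the action as
\begin{equation}
S=c\,S_H+\int(q-\hat q)(F)\,dv+\int\hat q(F-J)\,dv\,.
\label{square}
\end{equation}
On an Einstein solution the first two terms are stationary, by the two
facts recalled above. The coefficients of $\hat q$ are constant in an
orthonormal frame, and $F-J=C$ by eq.(\ref{shell}). So the variation of
the last integrand is
\begin{equation}
2\hat q(C,\delta F-\delta J)\,dv+\hat q(C,C)\,\delta(dv)\,,
\label{var}
\end{equation}
which vanishes by eq.(\ref{ker}). The form of $\delta J$ plays no role,
so variations of the frame and of the matter fields are covered for any
$L_m$. This proves (I).

With eq.(\ref{qYM}), the Lagrangian of (\ref{main}) in the Yang-Mills
case is, for $N=3$,
\begin{align}
L={}&-\tfrac14\tr F_{cd}F^{cd}-2\kappa\,T^{ab}\cG_{ab}
+\kappa^2T^{ab}T_{ab}-2\kappa\lambda\tr T\nonumber\\
&+\Big(\frac c{2\kappa}-\lambda\Big)\cR
+3\lambda^2-\frac{c\lambda}\kappa+c\,L_m\,.
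\label{L3}
\end{align}
For $N=4$, with $\bar T=T-\frac14\eta\tr T$, it is
\begin{equation}
L=-\tfrac14\tr F_{cd}F^{cd}-2\kappa\,\bar T^{ab}\Ric_{ab}
+\kappa^2\bar T^{ab}\bar T_{ab}
+c\Big(\frac{\cR-2\lambda}{2\kappa}+L_m\Big)\,.
\label{L4}
\end{equation}
Both have the decoupling limit demanded in ref.~7: on a flat background
with $\lambda=0$ they tend to $c\,L_m$ as $\kappa\to0$. In vacuum and for
$c=2\kappa\lambda$, eq.(\ref{L3}) reduces to $q_{YM}+\lambda^2$, which
reproduces the quadratic cosmological term found there.

The terms bilinear in $T$ and $F$ agree, up to conventions, with those of
ref.~8. (In ref.~7 the trace term is printed with the opposite sign.) The
remaining terms make the frame and matter equations hold as well. For
$\lambda\neq0$ they include a term linear in $\tr T$, which is absent
from Gaitan's ansatz. For $\lambda=0$, eq.(\ref{L3}) lies within the
ansatz of refs.~8 and 9. We therefore disagree with the conclusion of
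those papers that scalar and Maxwell fields must be constrained unless
auxiliary fields are added.

The argument also applies to spinors coupled to the gauge connection.
Suppose that $L_m$ contains $\omega$ linearly and without derivatives, as
the Dirac Lagrangian does. The solutions of Einstein-Cartan theory are
then extremals of $S_H$. They have $A=\omega(e)+K$, where $\omega(e)$ is
the Levi-Civita connection and $K$ is a local function of $e$ and $\phi$.
Their metric obeys Einstein's equation with an effective source$^{13}$
$T_{\rm eff}(e,\phi)$. Thus $F=C+J'$, where
$J'=\cJ(\kappa T_{\rm eff}-\lambda\eta)+d^\nabla K+K\wedge K$. If $J$ is
replaced by $J'$ in eq.(\ref{main}), eqs.(\ref{square}) and (\ref{var})
show that all these solutions, torsion included, are extremals.

We next ask how much freedom the consistency condition leaves.

\medskip
\noindent(II) {\it For given $q$, $c$ and $\lambda$, the action
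(\ref{main}) is the only consistent action of the form (\ref{ansatz})
when $N=3$. When $N=4$, the only freedom is to add a constant multiple of
the Holst term $\varepsilon^{abcd}F_{abcd}$.}
\medskip

The Holst term is allowed. It vanishes on all Levi-Civita connections,
and its variation in $A$ there is a divergence. To prove the rest, let
$m(T)\cdot F+u(T)$ be the difference of two consistent Lagrangians. Its
integral is stationary on all Einstein solutions.

We test it with the models of $N$ scalar fields,
\begin{equation}
L_m=-\tfrac12h_{IJ}(\phi)\,g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J
-V(\phi)\,,\qquad T_{ab}=h_{ab}+\eta_{ab}L_m\,,
\label{sigma}
\end{equation}
where $h_{ab}$ is the pullback of $h_{IJ}$. Take any metric $g$ on a
coordinate chart, and define $T$ by eq.(\ref{ein}). Choose a constant
$\theta$, use the chart as target space, and set
\begin{equation}
h=T-\theta g\,,\qquad V=-\theta-\tfrac12g^{\mu\nu}h_{\mu\nu}\,,\qquad
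\phi^I=x^I\,.
\label{test}
\end{equation}
Then $L_m=\theta$, and the energy-momentum tensor is the prescribed $T$.
It is conserved by the Bianchi identity. Since $\partial_\mu\phi^I$ is
invertible, conservation implies the scalar field equations. Every metric
is thus an Einstein solution for a one-parameter family of models.

It follows that the connection equation $\nabla^c\,m_{abcd}(T)=0$ holds
for every metric. Apply it at the origin to
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}-\tfrac13B_{\mu\alpha\nu\beta}x^\alpha x^\beta
+(k\cdot x)^3p_{\mu\nu}\,,
\label{jet}
\end{equation}
where $k^2\neq0$, and $p$ is symmetric with $p_{\mu\nu}k^\nu=0$. The
curvature at the origin is $B$, so $T(0)$ is arbitrary. The linearized
Einstein tensor gives
\begin{equation}
\kappa\nabla_cT(0)=-3k^2k_c\,(p-P\tr p)\,,\qquad
P=\eta-k\otimes k/k^2\,.
\label{dT}
\end{equation}
Since $\tr P=N-1\neq1$, the map $p\mapsto p-P\tr p$ is invertible on
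symmetric tensors orthogonal to $k$. The derivative $m'$ of $m$ therefore
satisfies
\begin{equation}
k^c\,m'_{abcd}(T)[v\otimes v]=0
\label{symb}
\end{equation}
for every non-null $v$ and every non-null $k$ orthogonal to $v$. These
$k$ span a hyperplane. For fixed $a,b$, the matrix
$m'_{abcd}[v\otimes v]$ is antisymmetric and has rank at most one, so it
vanishes. The tensors $v\otimes v$ span all symmetric tensors, so $m$ is
constant. Being Lorentz invariant, it gives $m\cdot F=a\cR$ with constant
$a$, plus a Holst term if $N=4$.

The frame equation now reads
\begin{equation}
-2a\,\cG\cdot s+u\tr s+u'\cdot\delta T=0
\label{ueq}
\end{equation}
for all symmetric $s$. For the models (\ref{sigma}),
\begin{equation}
\delta T_{ab}=-{s^c}_ah_{cb}-{s^c}_bh_{ac}+\eta_{ab}\,h\cdot s\,.
\end{equation}
With $h=T-\theta\eta$, the only term of eq.(\ref{ueq}) that depends on
$\theta$ is $\theta\,u'\cdot(2s-\eta\tr s)$. Hence $2u'=\eta\tr u'$, and
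$u'=0$ because $N\neq2$. What remains is $2a\cG=u\eta$ with $u$ constant
and $\cG$ arbitrary. So $a=u=0$, which proves (II).

One may prefer to test only with scalars of positive kinetic energy. The
same proof then gives uniqueness on the open convex cone of those $T$ for
which $T-\theta\eta$ is positive definite for some $\theta$.

So far we know that the theory contains Einstein's solutions. We now
examine whether it contains others. Take the Yang-Mills Lagrangian
(\ref{L3}) or (\ref{L4}) with $c\neq0$. Assume that $L_m$ depends on the
frame only through the undifferentiated metric. This covers scalars,
gauge fields, and perfect fluids described by their comoving coordinates.
Under $\delta e^a={s^a}_be^b$, with $s$ now arbitrary, we have
$\delta T=\cT s$ for a pointwise linear map $\cT$.

Let $|\cdot|$ be the Euclidean norm of frame components, and $\|\cT\|$
the corresponding operator norm. Call a point {\it subcritical} if, in
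some orthonormal frame at that point,
\begin{equation}
10\,|F|+2\,|\Pi\tau|+2\kappa\|\cT\|<|c|/\kappa\,.
\label{sub}
\end{equation}
These points form an open set. For $N=4$ and $c$ of order one, the right
side is the Planck curvature.

\medskip
\noindent(III) {\it For $N=3$, an extremal with a metric connection is an
Einstein solution on its subcritical set; in particular its torsion
vanishes there. If space-time is connected and the matter satisfies
$22|\tau|+2\kappa\|\cT\|<|c|/\kappa$ in some frame at each point, then a
single subcritical point makes it an Einstein solution everywhere.

For $N=4$, an extremal with the Levi-Civita connection is an Einstein
solution on its subcritical set. If that set contains a smooth spacelike
Cauchy surface, it is an Einstein solution everywhere.}
\medskip

To see this, put $E=\cG-\tau$ and $Y=\Pi E$. In both cases
eq.(\ref{qYM}) applies to $B=F-J$ and gives
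\begin{equation}
\hat q_{YM}(F-J,X)=Y\cdot\cG(X)\,,\qquad \hat q_{YM}(F-J)=Y\cdot Y\,.
\label{Y}
\end{equation}
On an open set where $Y=0$, the last term of eq.(\ref{square}) is
therefore stationary. The configuration is then an extremal of $S_H$
there, hence an Einstein solution. So it is enough to show that $Y=0$.

Vary the frame at fixed $A$ and $\phi$. Then
$\delta F_{abcd}=-F_{abfd}\,{s^f}_c-F_{abcf}\,{s^f}_d$, and
eqs.(\ref{square}) and (\ref{Y}) give the frame equation
\begin{equation}
\frac c\kappa\,E_{ab}s^{ba}
=Y\cdot\big(Y\tr s+2\cG(\delta F)-2\kappa\cT s\big)\,.
\label{frame}
\end{equation}
For $N\leq4$ a trace increases the norm by a factor of at most
$\sqrt N\leq2$, while $\Pi$ and the map $\Ric\mapsto\cG$ do not increase
it. Hence
\begin{equation}
|\tr s|\leq2|s|\,,\quad |\cG(\delta F)|\leq3|F||s|\,,\quad
|Y|\leq|E|\,,\quad |Y|\leq2|F|+|\Pi\tau|\,.
\end{equation}
Choose the components $s^{ba}$ numerically equal to $E_{ab}$. Then
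eq.(\ref{frame}) yields
\begin{equation}
\frac{|c|}\kappa\,|E|^2\leq
\big(10|F|+2|\Pi\tau|+2\kappa\|\cT\|\big)\,|E|^2\,,
\end{equation}
so $E=0$ at every subcritical point.

For $N=3$, at any zero of $E$ we have $F=J$. This is the double dual of
$\tau$ up to sign, so $|F|=2|\tau|$. The assumed bound on the matter makes
such a point subcritical. The zero set of $E$ is then open as well as
closed, which gives the global statement.

For $N=4$, eqs.(\ref{kn}) and (\ref{Y}) give the connection equation
$\nabla^c(\eta\odot Y)_{abcd}=0$. With $y_a=\nabla^cY_{ac}$ it reads
\begin{equation}
\nabla_aY_{bd}-\nabla_bY_{ad}+\eta_{bd}\,y_a-\eta_{ad}\,y_b=0\,.
\label{conn}
\end{equation}
Its trace on $bd$ is $2y_a=0$. Thus $\nabla_aY_{bd}=\nabla_bY_{ad}$, and
one more divergence gives
\begin{equation}
\nabla^a\nabla_aY_{bd}=[\nabla^a,\nabla_b]\,Y_{ad}\,.
\label{wave}
\end{equation}
The right side is linear and algebraic in $Y$. Since $Y$ vanishes near
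the Cauchy surface, uniqueness for linear wave equations$^{15}$ gives
$Y=0$ everywhere, however large the curvature later becomes. This proves
(III).

Some restriction on the curvature is needed. For $N=3$ in vacuum, a space
of constant sectional curvature $k_0$ satisfies the connection equation,
and eq.(\ref{frame}) becomes $(\lambda-k_0)(c/\kappa-3\lambda-k_0)=0$.
Besides Einstein's value $k_0=\lambda$ there is a second root.

We also note that, for conserved $T$, one has
$y_a=-\frac14\nabla_a\tr E$. Equation (\ref{conn}) then takes the form
\begin{equation}
\nabla_{[a}\Ric_{b]d}
=\kappa\,\nabla_{[a}\big(T_{b]d}-\tfrac12\eta_{b]d}\tr T\big)\,,
\end{equation}
which is Camenzind's equation. So (\ref{L4}) is a covariant Lagrangian
for his current, and its other field equations also hold on every
Einstein solution.

We come finally to auxiliary fields and to $N\geq5$. It is known that in
these dimensions an Einstein metric need not be critical for the integral
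of the squared curvature$^{16}$. Let $W$ be a Lorentz multiplet with $n$
real components, entering without derivatives, and consider
\begin{equation}
S'=\int\big(q(F)+M(T,W)\cdot F+\ell(T,W)+c\,L_m\big)\,dv\,.
\label{aux}
\end{equation}
We take $M$ and $\ell$ real analytic in $W$, for instance polynomial. An
auxiliary connection like that of ref.~7 is covered by taking as $W$ its
difference from $A$. Consistency now means that every Einstein solution
can be completed, by some $W$, to an extremal of $S'$.

\medskip
\noindent(IV) {\it Let $N\geq5$, and let $w$ be the constant in
eq.(\ref{w}). If $w=0$, there is a consistent coupling with $n=0$. If
$w\neq0$, as for the Yang-Mills action, the least $n$ for which a
consistent coupling exists is the number of components of the Weyl
tensor,}
\begin{equation}
d_N=\tfrac1{12}N(N+1)(N+2)(N-3)\,.
\end{equation}

If $w=0$, eq.(\ref{ker}) holds with $\hat q=q$, and the proof of (I)
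applies. For $w\neq0$, let $W$ have the symmetries of a Weyl tensor and
take
\begin{equation}
S'=\int q(F-J-W)\,dv+c\,S_H\,.
\end{equation}
This has the form (\ref{aux}). On an Einstein solution with $W=C$ the
argument of $q$ vanishes, so $S'$ is stationary. Thus $d_N$ components
suffice.

For the lower bound, take any consistent coupling and the matter model
$L_m=\lambda/\kappa$, a constant potential. Here $T_{ab}$ is constant and
$\tau=0$, so the Einstein solutions are the Ricci-flat metrics. Every
algebraic Weyl tensor $C$ is the curvature, at a point, of a local
Ricci-flat metric. This follows from the formal integrability of the
vacuum equations and the Cartan-K\"ahler theorem$^{17}$. At such a point
the Lagrangian is
\begin{equation}
L(C,W)=w\,C\cdot C+M(W)\cdot C+\ell(W)+c\lambda/\kappa\,,
\end{equation}
where the constant argument $T$ is omitted. Consider the equation for
$W$, and the equation for a local rescaling of $e^a$ at fixed $A$ and
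$W$. They are
\begin{equation}
\frac{\partial L}{\partial W}=0\,,\qquad
N\,L=2\,C\cdot\frac{\partial L}{\partial C}\,.
\label{two}
\end{equation}
By consistency, they have a solution $W$ for every $C$.

The pairs $(C,W)$ satisfying eq.(\ref{two}) form a real analytic set,
which is a countable union of smooth submanifolds. By Sard's theorem, the
projection of one of them to the space of Weyl tensors is a submersion at
some point. So there is a smooth solution $W(C)$ on an open set. Put
$f(C)=L(C,W(C))$. Equations (\ref{two}) give
\begin{equation}
\frac{\partial f}{\partial C}-2wC=M_{\rm Weyl}(W(C))\,,\qquad
C\cdot\frac{\partial f}{\partial C}=\frac N2\,f\,,
\label{f}
\end{equation}
where $M_{\rm Weyl}$ is the Weyl part of $M$.

Let $H(C)$ be the Hessian of $f$, viewed as an operator on Weyl tensors.
The right side of the first equation factors through $n$ variables, so
$H(C)-2w$ has rank at most $n$. The second equation says that $f$ is
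locally homogeneous of degree $N/2$. Hence $H(zC)=z^{N/2-2}H(C)$ for $z$
near $1$. If $n<d_N$, then
\begin{equation}
\det\big(z^{N/2-2}H(C)-2w\big)=0
\end{equation}
for all such $z$. Since $N\neq4$, the polynomial $\det(xH(C)-2w)$
vanishes on an interval of $x$, and so identically. But its value at
$x=0$ is $(-2w)^{d_N}\neq0$. This contradiction proves (IV).

In conclusion, consistency with Einstein's theory restricts neither the
matter nor the cosmological constant in three and four dimensions. It
fixes the coupling instead, and auxiliary fields become necessary only
from five dimensions on. These results are classical. Statement (III)
does not cover extremals with nonmetricity, or with torsion when $N=4$,
and we make no claim about their stability or about unitarity.

\vskip .2truein
{\footnotesize
\begin{enumerate}\itemsep=0pt
\item G. Stephenson, Nuovo Cimento {\bf 9} (1958) 263; C. W. Kilmister
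and D. J. Newman, Proc. Camb. Phil. Soc. {\bf 57} (1961) 851; C. N. Yang,
Phys. Rev. Lett. {\bf 33} (1974) 445.
\item E. E. Fairchild, Phys. Rev. D {\bf 14} (1976) 384; erratum, ibid.
2833.
\item D. Vassiliev, {\it Quadratic metric-affine gravity},
arXiv:gr-qc/0304028.
\item M. Camenzind, J. Math. Phys. {\bf 16} (1975) 1023.
\item R. J. Cook, arXiv:0810.4495.
\item P. Chen, K. Izumi and N.-E. Tung, arXiv:1304.6334, Appendix B.
\item R. Gaitan, {\it On consistence of matter coupling in GL(3,R) gauge
formulation of gravity}, arXiv:gr-qc/0211048.
\item R. Gaitan, Mod. Phys. Lett. A {\bf 18} (2003) 1753,
arXiv:gr-qc/0201072.
\item R. Gaitan and F. Vera, {\it GL(3,R) gauge theory of gravity coupled
with an electromagnetic field}, arXiv:gr-qc/0608057.
\item Yu. N. Obukhov and F. W. Hehl, {\it General relativity as a special
case of Poincar\'e gauge gravity}, arXiv:2007.00043.
\item L. Modesto, {\it Nonlocal spacetime-matter}, arXiv:2103.04936.
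\item C. Lanczos, Ann. Math. {\bf 39} (1938) 842.
\item F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev.
Mod. Phys. {\bf 48} (1976) 393.
\item H. Weyl, {\it The Classical Groups}, Princeton University Press
(1939), Chapter II.
\item C. B\"ar, N. Ginoux and F. Pf\"affle, {\it Wave Equations on
Lorentzian Manifolds and Quantization}, EMS (2007), Section 3.2.
\item A. L. Besse, {\it Einstein Manifolds}, Springer (1987), Chapter 4.
\item J. Gasqui, Compositio Math. {\bf 47} (1982) 43; B. Kruglikov,
{\it Involutivity of field equations}, J. Math. Phys. {\bf 51} (2010)
032502.
\end{enumerate}}

\end{document}
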